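\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[a4paper,margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\LG}{\operatorname{LG}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Span}{\operatorname{span}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fu}{\mathfrak u}

\title[Homogeneous compactifications of two-step groups]
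{Rational Homogeneous Compactifications\\ of Two-Step Unipotent Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14M17, 14L30, 17B30}

\begin{document}

\begin{abstract}
We list the rational homogeneous varieties that are equivariant compactifications of a unipotent group $N$ in two cases: when $\dim[N,N]=1$, and when $N$ is the product of a vector group with a general two-step group having commutator of any dimension $c$ and at least $3c+35$ generators. This extends the theorem of Ding, Fu and Luo on Heisenberg groups. The proof rests on a structure theorem for all unipotent groups whose nontrivial coadjoint orbits have dimension at least $2\dim[N,N]$. This last bound is optimal.
\end{abstract}
\maketitle

\section{Introduction}

The ground field is $\C$. A smooth complete variety is an \emph{equivariant compactification} of a unipotent group $N$ if it carries an $N$-action with a free open orbit. The study of the case $N=\Ga^n$ was begun by Hassett and Tschinkel (\cite{HT}). Arzhantsev (\cite{Ar}) showed that the varieties $G/P$ compactifying $\Ga^n$ are the products of cominuscule varieties. Ding, Fu and Luo (\cite[Theorem~1.1]{DFL}) treated the Heisenberg group of dimension $2m+1$. They found the adjoint varieties, the quadric $Q^3$, and the products of some $\PP^d$, $d\ge m+1$, with cominuscule varieties.

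We consider the same question for commutators of any dimension. Let $V$ be a vector space of dimension $p$ and let $\Omega\subset\Lambda^2V^*$ be a subspace of dimension $c$. Denote by $N_\Omega$ the unipotent group with Lie algebra $V\oplus\Omega^*$, where $\Omega^*$ is central and
\[
 [v,w](\omega)=\omega(v,w)\qquad(v,w\in V,\ \omega\in\Omega).
\]
Every two-step unipotent group has this form. The groups with one-dimensional commutator are the products of a Heisenberg group with a vector group. Our main result is the following classification.

\begin{theorem}\label{thm:main}
Let $N=N_\Omega\times\Ga^k$ with $k\ge0$. Assume that either $c=1$ and $N_\Omega$ is a Heisenberg group, or $c\ge2$, $p\ge3c+35$ and $\Omega$ is general. Put $h=\lfloor p/2\rfloor$. A projective rational homogeneous variety of dimension $p+c+k$ is an equivariant compactification of $N$ if and only if it is isomorphic to $X_0\times Y$, where $Y$ is a possibly empty product of cominuscule varieties and $X_0$ is one of the following:
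\begin{enumerate}
\item[(i)] $\PP^d$, with $d\ge h+1$ if $c=1$, and $d\ge p+c-\lfloor\frac{2p+c}{c+2}\rfloor$ if $c\ge2$;
\item[(ii)] $Q^d$, with $d\ge\max\{3,2p-2\}$ if $c\ne2$, and $d\ge2p-4$ if $c=2$;
\item[(iii)] for $c\le2$, the Grassmannian $\Gr(2,d+2)$ with $d\ge h+1$;
\item[(iv)] for $2\le c\le4$, a product $\PP^a\times\PP^b$ with $a\ge\nu_{\lfloor c/2\rfloor}$ and $b\ge\nu_{\lceil c/2\rceil}$, where $\nu_1=\lceil p/2\rceil$ and $\nu_2=h+2$;
\item[(v)] for $c=1$, an adjoint variety of dimension $p+1$.
\end{enumerate}
\end{theorem}

The theorem of \cite{DFL} is the case $c=1$, $k=0$. There the dimension rules out (iii) and leaves only $Q^3$ in (ii).

\begin{example}
Write the points of the big cell of $\Gr(2,m+3)$ as matrices with two columns. For $x,y,a,b\in\C^m$ and $u,v,s,t\in\C$, the maps
\[
 \begin{pmatrix}x&y\\u&v\end{pmatrix}\longmapsto
 \begin{pmatrix}x+a&y+b\\u+a^{T}x+s&v+a^{T}y+t\end{pmatrix}
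\]
are composed of row operations and translations, so they extend to the Grassmannian. They form a simply transitive group, isomorphic to the product of $\Ga$ with the Heisenberg group of dimension $2m+1$.
\end{example}

The main step requires no genericity. For a noncommutative unipotent group $N$, put $c=\dim[N,N]$ and let $\rho$ be the least positive dimension of a coadjoint orbit. This number is even, so $\rho\ge2c$ always holds when $c=1$.

\begin{theorem}\label{thm:simple}
Let $N$ be a noncommutative unipotent group with $\rho\ge2c$. Suppose that $N$ acts with an open orbit on $X=G/P$, where $G=\Aut^0(X)$ is simple, and that $[N,N]$ acts nontrivially. Then either $X$ is a projective space, a Grassmannian or a quadric, or the unipotent radical of $P$ is two-step and isomorphic to the image of $N$ in $G$.

For every $c\ge2$, the conclusion fails for some group with $\rho=2c-2$.
\end{theorem}

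Under a somewhat stronger bound on $\rho$, Theorem~\ref{thm:criterion} gives a necessary and sufficient condition on the bracket for any $G/P$ to compactify $N$. With no assumption on $\rho$, Proposition~\ref{prop:gap} gives the least possible $c$ for each cominuscule variety other than $\PP^d$. We do not obtain an explicit list for special $\Omega$, or for $c\ge2$ and $p<3c+35$.

Most related work concerns uniqueness of the action. See \cite{De,FH} for vector groups, \cite{Ch,DL} for unipotent radicals of parabolic subgroups, and \cite{Choi} for horospherical varieties. Actions on quadrics and on $\Gr(2,m)$ are complex analogues of flat left-invariant metrics and flat hypercomplex structures. For two-step groups these were studied in \cite{BL} and \cite{ABB}, respectively.

The proof goes as follows. From \cite{DFL} we take the filtration argument, the graph equations and a table of ranks; the graph equations are developed in terms of pre-Lie algebras in \cite{DL}. We dualize these equations, so that they express the components of the bracket as sums of wedge products. Borel's fixed point theorem bounds $c$ from below. On cominuscule varieties other than projective spaces, Grassmannians and quadrics, we then find a nonzero component of rank less than $2c$. On the remaining ones we obtain normal forms, and dimension counts decide which of them a general $\Omega$ admits.

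Section~2 deals with the factors that are not cominuscule. Theorem~\ref{thm:simple} is proved in Section~3, the criterion for products in Section~4, and Theorem~\ref{thm:main} in Section~5.

\section{Reduction to cominuscule factors}

Let $N$ be a noncommutative unipotent group of dimension $n$, with Lie algebra $\fn$, and put $D=[\fn,\fn]$. For $\lambda\in\fn^*$ define $\partial\lambda(x,y)=-\lambda([x,y])$. Let $C=\ker\partial$ be the space of \emph{closed} forms and let $\Omega=\partial\fn^*$. Then $\dim\Omega=c$, and $\rho$ is the least rank of a nonzero element of $\Omega$. We often use that an alternating form with an isotropic subspace of codimension $j$ has rank at most $2j$.

\begin{lemma}\label{lem:twostep}
If $\rho\ge2c$, then $D$ is central. Equivalently, $\Omega\subset\Lambda^2C$.
\end{lemma}

\begin{proof}
Suppose $\lambda([\fn,D])\ne0$, and put $M=\{x:\lambda([x,D])=0\}$. Since $D$ meets the center, $M$ has codimension at most $c-1$. For $w\notin M$, the form $\lambda\circ\operatorname{ad}_w$ is not closed, and it kills $[M,M]$ by the Jacobi identity. Hence $\rho\le2c-2$.
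\end{proof}

A projective rational homogeneous variety is a product of factors $X_i=G_i/P_i$ with $G_i=\Aut^0(X_i)$ simple, and its connected automorphism group is $\prod G_i$ (\cite{Dem}). For one factor, let $\fg=\bigoplus\fg_j$ be the grading defined by $P$. Put $\fg_-=\bigoplus_{j<0}\fg_j$, and let $\fu_0$ be the nilradical of a Borel subalgebra of $\fg_0$. The algebra $\fg_-$ is generated by $\fg_{-1}$, and the factor is cominuscule when the grading has depth one.

After conjugation, an action of $N$ with an open orbit is given by a homomorphism
\[
 \fn\longrightarrow\fg_-\rtimes\fu_0,\qquad x\longmapsto\bar x+L_x,
\]
with $x\mapsto\bar x$ surjective (\cite[Lemma~3.1]{DFL}). Every such homomorphism integrates to an action. We regard $F=\fg_-^*$ as a subspace of $\fn^*$. Its annihilator $F^\perp$ is the infinitesimal stabilizer. As $N$ has no nontrivial finite subgroup, $\prod X_i$ compactifies $N$ exactly when there are actions on the factors with
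\begin{equation}\label{eq:sum}
 \fn^*=\bigoplus_iF_i.
\end{equation}
We call a factor \emph{active} if $\partial F\ne0$. This holds if and only if $[N,N]$ acts nontrivially on it, because a normal subgroup fixing a point of the open orbit acts trivially.

\begin{proposition}\label{prop:depth}
Let $N$ be two-step, and let it act with an open orbit on a factor that is not cominuscule. Then the depth is two, $F^\perp$ is the kernel of the action, and $\fn/F^\perp\simeq\fg_-$. In particular, the factor is active. If $\dim\fg_{-2}\ge2$, then $\rho\le\frac23\dim\fg_{-1}$.
\end{proposition}

\begin{proof}
Filter the image $\fm$ of $\fn$ by $\fm^j=\fm\cap\bigoplus_{i\ge j}\fg_i$, as in \cite[Lemma~2.1]{DFL}. Then $\gr\fm=\fg_-\oplus\fm^0$ is a two-step subalgebra of $\fg$, so the depth is two. The centralizer of $\fg_-$ in the irreducible module $\fg$ is an irreducible $\fg_0$-module, hence equals $\fg_{-2}$. The space $[\fm^0,\fg_{-1}]\subset\fg_{-1}$ centralizes $\fg_-$, so it vanishes. Thus $\fm^0$ centralizes $\fg_-$ and vanishes too. Finally,
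\[
 \fg_{-2}\subset\gr[\fm,\fm]\subset\gr Z(\fm)\subset\fg_{-2}.
\]
So $\fm=\fm^{-1}\oplus[\fm,\fm]$ is a grading, and $\fm\simeq\gr\fm=\fg_-$.

If $\dim\fg_2\ge2$, the highest root $\vartheta$ has a conjugate $\vartheta'\ne\vartheta$ under the Weyl group of $\fg_0$. Let $R$ be the set of roots $\beta$ of degree one such that $\vartheta-\beta$ is a root, that is, $\langle\beta,\vartheta^\vee\rangle=1$. Define $R'$ in the same way from $\vartheta'$. The corresponding components of the bracket have rank $|R|=|R'|\geq\rho$. Since $\langle\vartheta,\vartheta'^\vee\rangle\le1$, at most one of $\beta$ and $\vartheta-\beta$ lies in $R'$. Therefore $\dim\fg_1\ge|R\cup R'|\ge\frac32|R|$.
\end{proof}

\section{The classification when $G$ is simple}

\subsection{Dual graph equations}

Let $X$ be cominuscule, and put $W=\fg_{-1}$ and $\fl=[\fg_0,\fg_0]$. The map $x\mapsto\bar x+L_x$ is a homomorphism if and only if $L$ is a representation and
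\begin{equation}\label{eq:graph}
 \overline{[x,y]}=L_x\bar y-L_y\bar x.
\end{equation}
For an element $a$ of an $\fn$-module $A$, write $\nabla a\in\fn^*\otimes A$ for the map $x\mapsto x\cdot a$. In the dual module $F=W^*$, equation \eqref{eq:graph} reads
\begin{equation}\label{eq:dual}
 \nabla\lambda=\sum_s\theta_s\otimes\lambda_s
 \quad\Longrightarrow\quad
 \partial\lambda=\sum_s\theta_s\wedge\lambda_s.
\end{equation}

A \emph{coframe} is a subspace $F\subset\fn^*$ with a nilpotent $\fn$-module structure satisfying \eqref{eq:dual}. It has \emph{type $X$} if it is isomorphic to $W^*$ with $\fn$ acting through $\fl$. It is \emph{trivial} if the module is trivial. A subalgebra of nilpotent elements of $\fl$ is conjugate into $\fu_0$, so every coframe of type $X$ comes from an action on $X$. Submodules of coframes are coframes.

We record three elementary facts. The second is Cartan's lemma, and the third follows from Engel's theorem.
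\begin{enumerate}
\item[(A)] One has $\rank\partial\lambda\le2\dim(\fn\cdot\lambda)$. If equality holds and $N$ is two-step, then $\fn\cdot\lambda\subset C$.
\item[(B)] If $\partial\lambda=0$, then $\nabla\lambda$ is a symmetric tensor, so it lies in $\Sym^2(\fn\cdot\lambda)$.
\item[(C)] A nontrivial nilpotent module contains an element $a$ with $\nabla a=\sum_{s=1}^e\theta_s\otimes a_s$, where $e\ge1$, the $\theta_s$ are independent, and the $a_s$ are independent and invariant.
\end{enumerate}
Products in $\Sym^2A$ and $\Lambda^2A$ are written by juxtaposition. The sign $\wedge$ is kept for forms on $\fn$.

\subsection{A sharp bound for cominuscule varieties}

Suppose that $X$ is not a projective space. Let $\mu(X)$ be the least rank on $W$ of a nonzero nilpotent element of $\fl$. By \cite[Lemma~3.3 and Table~2]{DFL}, it is attained by a highest root vector of a simple factor of $\fl$, and has the following values.
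\[
\begin{array}{c|cccccc}
\toprule
X&\Gr(q,q+d)&Q^d&\LG(r,2r)&\mathbb S_r&E_6/P_1&E_7/P_7\\
\midrule
W^*&\C^d\otimes\C^q&\C^d&\Sym^2\C^r&\Lambda^2\C^r&\C^{16}&\C^{27}\\
\fl&\mathfrak{sl}_d\oplus\mathfrak{sl}_q&\mathfrak{so}_d&\mathfrak{sl}_r&\mathfrak{sl}_r&\mathfrak{so}_{10}&\mathfrak e_6\\
\mu(X)&\min\{q,d\}&2&r&r-2&4&6\\
\bottomrule
\end{array}
\]

\begin{proposition}\label{prop:gap}
For any unipotent group, a nontrivial coframe $F$ of type $X$ satisfies $\dim\partial F\ge\mu(X)-1$. Moreover, $X$ compactifies a group with $c=\mu(X)-1$.
\end{proposition}

\begin{proof}
We have $\dim\partial F=\dim\bar D$. If $\bar x=0$ and $L_x\ne0$ for some $x$, then $L_xW\subset\bar D$ and the bound follows. So we may view $L$ as a nonzero element of $W^*\otimes\fu_0$. Consider the points $[L']\in\PP(W^*\otimes\fu_0)$ for which the vectors $L'_xy-L'_yx$ span a space of dimension at most $\dim\bar D$. They form a nonempty closed set, stable under the Borel subgroup of $G_0$. Replace $L$ by a fixed point. Then $L$ is a weight vector, and $L_{uy}=[u,L_y]$ for $u\in\fu_0$.

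Let $v$ be a lowest weight vector of $W$. It generates $W$ under $\fu_0$, so $e=L_v$ is a nonzero root vector. The root of $v$ is long. Its coroot gives eigenspace decompositions
\[
 W=\C v\oplus W_1\oplus W_2,\qquad \fu_0=\fu'\oplus\fu'',
\]
with eigenvalues $2,1,0$ and $0,-1$, respectively. We have $\fu'v=0$, $W_1=\fu''v$ and $W_2=\fu''W_1$. Hence $L(W_2)=[\fu'',[\fu'',e]]=0$, and $L_vy-L_yv=ey$ for $y\in W_2$. For $y=uv$ with $u\in\fu''$,
\[
 L_vy-L_yv=ey-[u,e]v=
 \begin{cases}2ey&\text{if }e\in\fu',\\ ey&\text{if }e\in\fu''.\end{cases}
\]
Thus the span contains $e(W_1\oplus W_2)$, whose dimension is at least $\mu(X)-1$.

Now let $e$ be a highest root vector of rank $\mu(X)$. Then $e\in\fu''$ and $ev\ne0$. The subalgebra $\C(v+e)\oplus W_1\oplus W_2$ projects isomorphically to $W$. Its commutator $eW_1$ has dimension $\mu(X)-1$.
\end{proof}

\subsection{Grassmannians}

\begin{proposition}\label{prop:gr}
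Assume $\rho>2c$. Let $F=A\otimes B$ be a coframe of Grassmannian type, with $\dim A,\dim B\ge2$.
\begin{enumerate}
\item One of the two modules, say $B$, is trivial.
\item If $\dim B\ge3$ or $\rho>4c-4$, then $D\cdot A=0$ and $\fn\cdot A$ consists of invariants.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Otherwise (C) gives $\nabla a=\sum_{s=1}^e\alpha_s\otimes a_s$ in $A$ and $\nabla b=\sum_{t=1}^f\beta_t\otimes b_t$ in $B$, say with $e\ge f$. Proposition~\ref{prop:gap}, applied to $\Span(a,a_s)\otimes\Span(b,b_t)$, gives $c\ge f$. So each form $\partial(a_s\otimes b)$ has rank at most $2f<\rho$, and vanishes. By (B), $\beta_1\in a_s\otimes\Span(b_t)$ for every $s$. Hence $e=f=1$, and $\beta_1$ is proportional to $a_1\otimes b_1$. By symmetry so is $\alpha_1$. Then
\[
 \partial(a\otimes b)=\alpha_1\wedge(a_1\otimes b)+\beta_1\wedge(a\otimes b_1)
\]
has rank two, contradicting $\rho>2c$.

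(2) By (B), an element $a\in A$ is invariant as soon as $a\otimes t$ is closed for two independent $t\in B$. Since $D$ is central, \eqref{eq:dual} gives
\begin{equation}\label{eq:swap}
 ((x\cdot a)\otimes t)(z)=((z\cdot a)\otimes t)(x)\qquad(x\in\fn,\ z\in D).
\end{equation}
It therefore suffices to prove $D\cdot A=0$. Suppose that $z\cdot a=\sum_{l=1}^f\chi_l(z)a_l$ with $f\ge1$, where the $a_l$ are independent and the $\chi_l\in D^*$ are independent. By \eqref{eq:swap}, $x\cdot a$ is invariant whenever $x$ is killed by $a_l\otimes t$ for all $l$ and two independent $t$. If $\dim B\ge3$, such $x$ span $\fn$, which forces $D\cdot a=0$.

If $\dim B=2$, they form a subspace $M$ of codimension $2f$ with $\chi_1([M,M])=0$. Thus $4c-4<\rho\le4f$, and $f=c$. By \eqref{eq:swap} we can now choose $x$ such that $(a-x\cdot a)\otimes B$ kills $D$. Then $a-x\cdot a$ is invariant. As $x$ acts nilpotently, $a$ is invariant, a contradiction.
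\end{proof}

\subsection{Quadrics}

By \emph{quadric data} of dimension $d$ we mean:
\begin{itemize}
\item a subspace $\Xi\oplus E\subset C$ and a basis $\xi_1,\dots,\xi_g$ of $\Xi$, with $\dim E=d-2g$;
\item a nondegenerate symmetric form on $E$, and an isotropic subspace $I\subset E$;
\item elements $\phi_i\in\Lambda^2I$, $b_{ij}=b_{ji}\in E$ and $s_{ij}=-s_{ji}\in C$, for $i,j\le g$.
\end{itemize}
We require the contractions $b_{jk}\lrcorner\,\phi_i$ and the products $\langle b_{ij},b_{kl}\rangle$ to be symmetric in all their indices. The forms attached to the data are
\begin{equation}\label{eq:quadric}
 \omega_i=\phi_i+\sum_j\xi_j\wedge(b_{ij}+s_{ij}),\qquad 1\le i\le g.
\end{equation}

\begin{proposition}\label{prop:quadric}
Given quadric data, any subspace $F=\Xi\oplus E\oplus\C\zeta_1\oplus\dots\oplus\C\zeta_g$ of $\fn^*$ with $\partial\zeta_i=\omega_i$ is a coframe of type $Q^d$. If $\rho\ge2c$, every coframe of type $Q^d$ arises in this way, with $g=\dim\partial F$.
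\end{proposition}

\begin{proof}
Take an orthonormal basis $(e_a)$ of $E$, and write $\phi_i=\sum_ae_a\wedge A_ie_a$ with $A_i\in\mathfrak{so}(E)$. The existence of $I$ amounts to $A_iA_j=0$ for all $i,j$. Extend the form to $F$ by making the $(\xi_i,\zeta_i)$ mutually orthogonal hyperbolic pairs, orthogonal to $E$. Put $\eta_i=\sum_ae_a\otimes A_ie_a+\sum_j\xi_j\otimes b_{ij}\in C\otimes E$, and
\begin{equation}\label{eq:connection}
\begin{gathered}
 \nabla\xi_i=0,\qquad \nabla\zeta_i=\eta_i-\sum_js_{ij}\otimes\xi_j,\\
 \nabla e=\sum_i\xi_i\otimes A_ie-\sum_i\langle\eta_i,e\rangle\otimes\xi_i\qquad(e\in E).
\end{gathered}
\end{equation}
These operators are skew and nilpotent, and $D$ acts by zero. Since $\langle\eta_i,e\rangle=-A_ie+\sum_j\langle b_{ij},e\rangle\xi_j$, the tensor $\nabla e$ is symmetric, and \eqref{eq:dual} holds. Put $A_x=\sum\xi_i(x)A_i$. The operators commute if and only if
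\[
 A_xA_y,\qquad A_x\eta_i(y),\qquad\langle\eta_j(x),\eta_i(y)\rangle
\]
are symmetric in $x,y\in\fn$. The second condition says that $A_jA_i=0$ and that $A_ib_{jk}$ is totally symmetric; it implies the first. The third then says that $\langle b_{ij},b_{kl}\rangle$ is totally symmetric. This proves the first assertion.

Conversely, take a coframe of type $Q^d$, and pull the symmetric form of $W$ back to $\fn$. From \eqref{eq:graph} we get Koszul's formula
\[
 2\langle L_x\bar y,\bar w\rangle=\langle[x,y],w\rangle-\langle[y,w],x\rangle+\langle[w,x],y\rangle.
\]
Let $M\subset\fn$ be the orthogonal of $D$, let $u,v\in M$, and put $z=[v,u]$. Then $L_u\bar u=0$ and $2L_v\bar u=\bar z$. As $z$ is central,
\[
 L_z\bar u=[L_v,L_u]\bar u=-\tfrac12L_u\bar z=-\tfrac12L_z\bar u.
\]
Thus $L_z\bar u=0$, which means that $z$ is orthogonal to $[u,\fn]$.

The kernels of the nonzero elements of $\Omega$ cover a set of dimension at most $n-\rho+c-1<n-c\le\dim M$. So $[u,\fn]=D$ for general $u\in M$, and hence $[M,M]\subset M$. If $D\not\subset M$, choose $\lambda$ killing $M$ but not $D$. Then $M+D$ is isotropic for $\partial\lambda\ne0$ and has codimension less than $c$, which is impossible. Therefore $\bar D$ is isotropic. Koszul's formula now gives $L_z=0$ and $L_x\bar z=0$ for all $z\in D$.

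Let $\Xi\subset F$ correspond to $\bar D$ under the form. Its orthogonal is $F\cap C$, which we write as $\Xi\oplus E$. Complete the $\xi_i$ to hyperbolic pairs as above. By skewness, $\nabla$ has the shape \eqref{eq:connection} for some $\eta_i\in C\otimes E$, except that $\sum\xi_i\otimes A_i$ is replaced by some $\mathcal A\in C\otimes\mathfrak{so}(E)$. For $e\in E$, fact (B) gives $\nabla e\in\Sym^2(\Xi\oplus E)$. The component of $\mathcal A$ in $E\otimes\mathfrak{so}(E)$ is thus symmetric in two indices and skew in two, so it vanishes. Hence $\mathcal A=\sum\xi_i\otimes A_i$, and the symmetry of $\nabla e$ gives the stated form of $\eta_i$, with $b_{ij}=b_{ji}$. The operators commute because $D$ acts by zero, and this gives the remaining conditions.
\end{proof}

For $x\in\C^g$ write $\omega_x=\sum x_i\omega_i$, $\phi_x=\sum x_i\phi_i$ and $b(x)=\sum x_ix_jb_{ij}$. By \eqref{eq:quadric} and the skewness of $(s_{ij})$,
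\begin{equation}\label{eq:rank}
 \rank\omega_x\le\rank\phi_x+2g,\qquad
 \rank\omega_x\le\rank\phi_x+2g-2\quad\text{if }b(x)=0.
\end{equation}

\begin{lemma}\label{lem:small}
If $\rho\ge2c\ge6$ and $d\le2c+2$, every coframe of type $Q^d$ is trivial.
\end{lemma}

\begin{proof}
Otherwise $g\ge1$ by Proposition~\ref{prop:gap}, and $\rank\omega_x\ge2c$ for $x\ne0$. As $\dim I\le c+1-g$, \eqref{eq:rank} gives $g\ge c-1$. If $g=c-1$, then $\dim\Lambda^2I\le1<g$, so $\phi_x=0$ for some $x\ne0$. If $g=c$, then $\dim E\le2<g$, so all $\phi_i$ vanish and $b(x)=0$ for some $x\ne0$. Both cases contradict \eqref{eq:rank}.
\end{proof}

\subsection{Lagrangian Grassmannians}

\begin{proposition}\label{prop:lg}
If $\rho\ge2c$, every coframe of type $\LG(r,2r)$, $r\ge3$, is trivial.
\end{proposition}

\begin{proof}
Let $F=\Sym^2A$ be nontrivial, so that $c\ge\dim\partial F\ge r-1$. Choose a hyperplane $H\supset\fn\cdot A$. For general $a\in A$, the form $\partial(a^2)$ is nonzero, hence of rank at least $2(r-1)$. Since $\fn\cdot a^2\subset aH$, equality holds in (A), and $aH\subset C$. Thus the hyperplane $AH$ of $F$ consists of closed forms. This contradicts $\dim\partial F\ge2$.
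\end{proof}

\subsection{Spinor varieties}

\begin{proposition}\label{prop:spinor}
If $\rho\ge2c$, every coframe of type $\mathbb S_r$, $r\ge5$, is trivial.
\end{proposition}

\begin{proof}
Let $F=\Lambda^2A$ be nontrivial, so that $c\ge r-3\ge2$. Take $a,a_s,\theta_s$ as in (C), and put $A_1=\Span(a_1,\dots,a_e)$.

First assume $e\ge4$. For $u\in A_1$, the form $\partial(au)=\sum\theta_s\wedge a_su$ has rank at most $2(e-1)$. Suppose it vanishes for two independent vectors, which we may take to be $a_1,a_2$. Then (B) gives $\theta_3,\theta_4\in a_1A_1\cap a_2A_1=\C a_1a_2$, which is absurd. So these forms span a space of dimension at least $e-1$. It follows that $c=e-1$ and $\rho=2(e-1)$, and that $u\mapsto\partial(au)$ has a one-dimensional kernel, say $\C a_e$.

By (B), $\theta_s=\sum_{t<e}m_{st}a_ta_e$ for $s<e$, with $(m_{st})$ symmetric and invertible. After changing $a_1,\dots,a_{e-1}$, we have $\theta_s=a_{e-s}a_e$. In the nonzero form $\partial(aa_1)=\sum_{s\ge2}\theta_s\wedge a_sa_1$, the factors $\theta_{e-1}$ and $a_ea_1$ are proportional. Its rank is therefore less than $\rho$, a contradiction.

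Now assume $e\le3$. Then $A$ has a nontrivial four-dimensional submodule $A'$, and $F_0=\Lambda^2A'$ is a nontrivial coframe of type $Q^6$. Lemma~\ref{lem:small} forces $c=2$, hence $r=5$. Apply Proposition~\ref{prop:quadric} to $F_0$. Since $\rho\ge4$, formulas \eqref{eq:quadric} and \eqref{eq:rank} leave two possibilities:
\begin{itemize}
\item $g=2$, $\phi_1=\phi_2=0$, and the $b_{ij}$ span $E$. We put $\Theta=\Xi+\C s_{12}$.
\item $g=1$, $\dim I=2$, and $b_{11}\notin I$. We put $\Theta=\Xi\oplus I$.
\end{itemize}
In both cases \eqref{eq:connection} shows that $\fn\cdot F_0$ is not isotropic. It also shows that the matrix coefficients of $F_0$, and hence those of $A'$, lie in $\Theta$. The maximal isotropic subspaces of $F_0$ are the spaces $wA'$ and $\Lambda^2U'$, with $w\ne0$ and $\dim U'=3$. Consequently
\begin{equation}\label{eq:nonisotropic}
 \dim(\fn\cdot A')\ge2,\qquad\dim(A')^{\fn}\le2.
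\end{equation}

Choose a new basis $a_1,\dots,a_5$ of $A$ whose first four vectors span $A'$. Write $\nabla u=\sum_{s\le4}\theta_s(u)\otimes a_s$ for $u\in A'$. There is a subspace $U\subset A'$ of dimension $g+2$ with $\partial(Ua_5)\subset\partial F_0\subset\Theta\wedge F_0$. Contracting $\partial(ua_5)$ with $y\in(F_0+\Theta)^\perp$ gives
\begin{equation}\label{eq:five}
 \sum_{s\le4}(a_sa_5)(y)\,\theta_s(u)=u\,(y\cdot a_5)\qquad(u\in U).
\end{equation}
Here $y\cdot a_5\in A'$, and the vectors $((a_sa_5)(y))_s$ fill a subspace of $\C^4$ of codimension at most $g-1$.

Let $g=2$, so $U=A'$. By \eqref{eq:nonisotropic} and \eqref{eq:five}, some $w=y\cdot a_5$ is nonzero, and then $\Theta=wA'$. This space is isotropic and contains $\Xi$, so $s_{12}\in\Xi\oplus E$. The pencil $\partial F_0$ thus lies in $\Lambda^2(\Xi\oplus E)\simeq\Lambda^2\C^4$. It has a member of rank two, a contradiction.

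Let $g=1$. By \eqref{eq:five}, $\theta_s(u)=uw_s$ on $U$ for some $w_s\in A'$. They are not all zero, by \eqref{eq:nonisotropic}, and $Uw_s\subset\Theta$. By \eqref{eq:connection}, $\Theta$ is a maximal isotropic submodule whose matrix coefficients lie on the line $\Xi$. If $\Theta=\Lambda^2U'$, then $U=U'\simeq\Theta^*$, and the matrix coefficients of this module include a plane $Uw_s$. So $\Theta=wA'\simeq A'/\C w$ with $w$ invariant. Then all $w_s$ lie in $\C w$, and $\nabla u=uw\otimes w'$ on $U$, with $w'\ne0$. Since $\dim Uw\ge2$, we must have $w'=\tau w$. For $u,u'\in U$ independent modulo $w$, the form $\partial(uu')=-2\tau\,uw\wedge u'w$ has rank two, a contradiction.
\end{proof}

\subsection{The exceptional varieties}

\begin{proposition}\label{prop:exceptional}
If $\rho\ge2c$, every coframe of type $E_6/P_1$ or $E_7/P_7$ is trivial.
\end{proposition}

\begin{proof}
Put $m=4$ in the first case and $m=5$ in the second. Choose a parabolic subalgebra of $\fl$ that contains $\fu_0$ and has Levi factor $\mathfrak{so}_{2m}\oplus\C$, with abelian nilradical $\fr$. We choose it so that $F=F_0\oplus F_1\oplus F_2$, with dimensions $(8,8,0)$ or $(10,16,1)$, $\fr F_0=0$ and $\fr F_i\subset F_{i-1}$. Then $F_0$ is a coframe of type $Q^{2m}$. The map $\fr\times F_1\to F_0$ is the standard pairing of half-spin modules into the vector module. Weight vectors of $\fr$ and $F_1$ are pure spinors, so multiplication by any of them has rank $m$.

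Two independent elements of $\fr$ have a common kernel of codimension greater than $m$ in $F_1$. Indeed, by degenerating their span under the torus, it suffices to treat two root vectors. If their kernels were equal, this subspace would be stable under two distinct maximal parabolic subgroups of $\operatorname{Spin}_{2m}$, contradicting the irreducibility of $F_1$.

Suppose that $F$ is nontrivial. Then $\dim\partial F\ge3$ for $m=4$, and $\dim\partial F\ge5$ for $m=5$. By Lemma~\ref{lem:small}, $F_0$ is trivial, so $\fn$ acts through $\fr$. Let $K=F_1\cap C$, and let $g=\dim\partial F_1$ be its codimension in $F_1$. Then $g\ge m-1$. Fact (A), applied to the weight vectors of $F_1$, gives $\rho\le2m$. Hence $g\le c\le m$.

By (B), each $x\in F_0^\perp$ acts by an element of $\fr$ killing $K$. Such elements span at most a line. So $\partial F_1\subset\Lambda^2S$ for some $S\supset F_0$ of dimension $2m+1$. The forms of rank less than $2m$ have codimension three in $\Lambda^2S$. If $g\ge4$, we get $\rho<2m$ and $c=m$, a contradiction.

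There remains the case $m=4$, $g=3$. The pairing is then octonion multiplication, and the five-dimensional space $K$ contains a unit vector $\kappa$. For $\lambda\in\kappa^\perp\simeq\C^7$, define $J_\lambda\in\mathfrak{so}(F_0)$ by $J_\lambda(e\kappa)=e\lambda$, $e\in\fr$. These operators satisfy the Clifford relations. They identify $\operatorname{End}F_0$ with $\bigoplus_{i\le3}\Lambda^i\C^7$, and the symmetric operators with $\Lambda^0\oplus\Lambda^3$.

By (B), $\nabla\kappa$ is a symmetric operator $T=T_0+T_3$. Up to sign, $\partial\lambda$ is
\[
 TJ_\lambda+J_\lambda T=2T_0\lambda-2\lambda\lrcorner\,T_3.
\]
This map has a kernel of dimension four in $\C^7$. Hence $T_0=0$, $T_3$ spans $\Lambda^3U$ for a three-dimensional $U\subset\C^7$, and $\partial F_1=\Lambda^2U$. Choose independent orthogonal $u,u'\in U$ with $u$ isotropic. Since $J_u^2=0$, the nonzero element $J_uJ_{u'}$ of $\partial F_1$ has rank at most $4<2c$, a contradiction.
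\end{proof}

\subsection{End of the proof for $G$ simple}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Lemma~\ref{lem:twostep} and Proposition~\ref{prop:depth} settle the case where $X$ is not cominuscule. In the cominuscule case the coframe is nontrivial. Propositions~\ref{prop:lg}, \ref{prop:spinor} and \ref{prop:exceptional} then leave only projective spaces, Grassmannians and quadrics, because $\LG(2,4)\simeq Q^3$, $\mathbb S_3\simeq\PP^3$ and $\mathbb S_4\simeq Q^6$.

For sharpness, let $c\ge3$ and $X=\LG(c,2c)$, so that $W^*=\Sym^2A$. Let $H\subset A$ be a hyperplane with basis $(a_s)$, and take $\fn=W\rtimes\operatorname{Hom}(A/H,H)$. If $\theta_s$ are the coordinates on the second summand, then $\Omega=\{\sum_s\theta_s\wedge a_su:u\in A\}$. This space has dimension $c$, and its nonzero elements have rank $2c-2$. For $c=2$, take the group acting on $\LG(3,6)$ given by Proposition~\ref{prop:gap}.
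\end{proof}

\section{A criterion for semisimple $G$}

Let $X$ be a simple factor. An \emph{$X$-presentation} is a subspace $S\subset C$ together with a list of $\dim X-\dim S$ elements of $\Omega$, of one of the following kinds.
\begin{enumerate}
\item[(a)] $X$ is cominuscule and the list is empty.
\item[(b)] $X=\Gr(q,q+d)$ with $q,d\ge1$, and $S$ has a basis $\lambda_{st}$ ($s\le e$, $t\le q$). The list consists of the forms $\sum_s\theta_{is}\wedge\lambda_{st}$ ($i\le d-e$, $t\le q$), for some $\theta_{is}\in C$.
\item[(c)] $X=Q^d$, and $S=\Xi\oplus E$ and the list \eqref{eq:quadric} come from quadric data.
\item[(d)] $X$ has depth two, and an isomorphism $S\simeq\fg_{-1}^*$ carries the list to the components of the bracket $\Lambda^2\fg_{-1}\to\fg_{-2}$ in some basis.
\end{enumerate}

\begin{theorem}\label{thm:criterion}
Let $X=\prod X_i$ have dimension $n$. Suppose there are $X_i$-presentations such that the sum of the spaces $S_i$ is direct and the lists together span $\Omega$. Then $X$ is an equivariant compactification of $N$.

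The converse holds if $\rho>2c$, provided that also $\rho>4c-4$ when some $X_i$ is $\Gr(2,m)$ with $m\ge5$.
\end{theorem}

\begin{proof}
Put $S=\bigoplus S_i$. The lists have $n-\dim S$ entries in all and span the image of $\partial:\fn^*/S\to\Omega$. So the entries have primitives $\zeta$ forming a basis of $\fn^*/S$. Let $F_i$ be spanned by $S_i$ and the primitives of its list. Then \eqref{eq:sum} holds, and it remains to define the actions.

In case (a) take the trivial coframe. In case (b) identify $F_i$ with $A\otimes B$, by $\lambda_{st}=a_s\otimes b_t$ and $\zeta_{jt}=u_j\otimes b_t$. Let $B$ be trivial, and put $\nabla a_s=0$ and $\nabla u_j=\sum_s\theta_{js}\otimes a_s$. This is a coframe. In case (c) use Proposition~\ref{prop:quadric}. In case (d) the space $F_i$ is dual to a surjective homomorphism $\fn\to\fg_-$.

For the converse, we need a presentation with $S\subset F$ whose list spans $\partial F$, for each factor. Inactive factors give (a). For a projective space, put $S=F\cap C$. The forms in $\partial F\subset\Lambda^2C$ vanish on $F^\perp+D=S^\perp$, so they lie in $S\wedge C$. This is (b) with $q=1$. By Theorem~\ref{thm:simple}, all other factors are covered by Propositions~\ref{prop:depth}, \ref{prop:gr} and \ref{prop:quadric}.
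\end{proof}

\section{General two-step groups}

Let $N$ be as in Theorem~\ref{thm:main}. Then $V^*\subset C$ and $\Omega\subset\Lambda^2V^*$. Put $\delta=p-\rho$; it is zero for $c=1$.

We use two known results. By \cite{BGH}, for $c\ge2$ any $c$ alternating forms on $\C^p$ have a common isotropic subspace of dimension $\lfloor(2p+c)/(c+2)\rfloor$. By Kronecker's classification (see \cite{Th}), a general pencil is spanned, in a suitable basis of $V^*$, by
\begin{equation}\label{eq:pencil}
 \omega_1=\sum_{s=1}^hx_s\wedge y_s,\qquad\omega_2=\sum_{s=1}^hx_s\wedge y'_s.
\end{equation}
Here $y'_s=\tau_sy_s$ with general scalars $\tau_s$ if $p$ is even, and $y'_s=y_{s+1}$ if $p$ is odd.

\begin{lemma}\label{lem:general}
Let $c\ge2$ and $p\ge3c+35$. A general $\Omega$ has the following properties.
\begin{enumerate}
\item $\binom\delta2\le c-1$, and $\rho\ge(8p+17)/9$.
\item No three independent elements have a common isotropic subspace of dimension $\rho/2$.
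\item If $c\le4$, a subspace isotropic for two independent elements has codimension at least $h$.
\item A subspace isotropic for $\Omega$ has dimension at most $(2p+c)/(c+2)$.
\item No two independent elements have a common nonzero kernel vector.
\item Put $j=3$ if $c=2$, and $j=2$ otherwise. There is no flag $K\subset M\subset V$ with $\dim K=j$, $\dim M=p-c$ and $\Omega(K,M)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Forms of corank $\delta$ have codimension $\binom\delta2$. As $\binom\delta2+1\ge3\delta-6$, we get $\delta\le c/3+2$, and (1) follows.

Consider a $\beta$-dimensional family of subspaces of codimension $\gamma$ in $\Lambda^2V^*$. If a general $\Omega$ meets one of them in dimension at least $i$, then $i\gamma\le\beta+i(c-i)$. For isotropic subspaces of dimension $s$, this reads
\[
 i\tbinom s2\le s(p-s)+i(c-i).
\]
For $i=3$ it gives $s(5s-2p-3)\le6(c-3)$. But $s=\rho/2$ satisfies $s\ge c$ and $5s-2p-3>6$, which proves (2). For $i=2$ and $c\le4$ it gives $s(2s-p-1)\le4$, hence $2s\le p+1$ and (3). The case $i=c$ is (4).

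A failure of (5) would give $2(p-1)\le p-1+2(c-2)$, which is false. For (6), put $m=p-c$ and take $i=c$, $\gamma=j(m-j)+\binom j2$ and $\beta=cm+j(m-j)$. The inequality becomes $m\le3$ for $c=2$, and $(c-2)m\le3c-4$ for $c\ge3$. Both are false.
\end{proof}

We begin with the constructions.

\begin{proposition}\label{prop:exist}
Every variety listed in Theorem~\ref{thm:main} compactifies $N$.
\end{proposition}

\begin{proof}
It suffices to find presentations of the factors of $X_0$, with independent $S_i$, whose lists span $\Omega$. Indeed, then $\dim C-\sum\dim S_i\ge\dim Y$, so presentations of kind (a) can be added for the factors of $Y$, and Theorem~\ref{thm:criterion} applies. Lists of kind (b) may be lengthened by zeros.

For (v), use the product action. For (i), let $S\subset V^*$ be the annihilator of a common isotropic subspace of largest dimension. For (iii), use \eqref{eq:pencil}, with $y'_s=y_s$ if $c=1$, and take $\lambda_{s1}=x_s+y_s$, $\lambda_{s2}=y'_s$ and $\theta_{1s}=x_s$.

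For (iv), let $\mathcal Y_1$ be the variety of lines spanned by forms of rank $2\lceil p/2\rceil-2$, and let $\mathcal Y_2$ be the variety of pencils. Both are irreducible and $\operatorname{GL}(V)$-stable. A member of $\mathcal Y_j$ lies in $S\wedge V^*$ for some $S$ of dimension $\nu_j-j\le p/2$. Translating one member by a general element of $\operatorname{GL}(V)$ shows that, for a general pair in $\mathcal Y_{\lfloor c/2\rfloor}\times\mathcal Y_{\lceil c/2\rceil}$, the two spaces $S$ can be chosen independent. A general pencil contains at least two members of $\mathcal Y_1$, so the sum map from this product to the Grassmannian of all $\Omega$ is dominant. This gives (iv).

For (ii) we construct quadric data with $g=c$. There is room for $\Xi\oplus E$ in $C$, since $d-c\le n-c$.

If $c=1$, write $\omega=\phi_1+\xi_1\wedge b_{11}$ with $\phi_1\in\Lambda^2I$ and $\dim I=p-2$. The symmetry conditions are empty. A suitable $E\supset I\oplus\C b_{11}$ exists, because $d-2\ge\max\{2p-4,p-1\}$.

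If $c\ge3$, choose $u\in V\setminus\{0\}$ so that the map $\omega\mapsto u\lrcorner\,\omega$ on $\Omega$ has even rank. For even $c$ a general $u$ works, as $c-1+\delta<p$. For odd $c$ take a kernel vector of a degenerate member, and use Lemma~\ref{lem:general}(5). There are then a basis $(\omega_i)$ of $\Omega$, independent $\xi_1,\dots,\xi_c\in u^\perp$, and a skew matrix $J$, with $u\lrcorner\,\omega_i=-\sum J_{ij}\xi_j$. Choose $\sigma\in V^*$ with $\sigma(u)=1$, and write $u^\perp=\Xi\oplus I$. Then
\[
 \omega_i-\sum_j\xi_j\wedge J_{ij}\sigma\in\Lambda^2I\oplus(\Xi\wedge I)\oplus\Lambda^2\Xi.
\]
The map $(s_{ij})\mapsto(\sum_j\xi_j\wedge s_{ij})_i$ from $\mathfrak{so}_c\otimes\Xi$ to $(\Lambda^2\Xi)^c$ is injective, since a three-tensor that is skew in two indices and symmetric in two vanishes. By dimension it is bijective. We therefore obtain \eqref{eq:quadric} with all $b_{ij}\in I$. As $d-2c\ge2\dim I$, we can make $I$ isotropic in some $E$. All terms in the symmetry conditions then vanish.

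If $c=2$, we first arrange \eqref{eq:quadric} so that $V^*=\Xi\oplus I\oplus\C b_{11}\oplus\C b_{22}$, $b_{12}\in I$, and $\phi_1,\phi_2$ have independent kernel vectors $f_1,f_2\in I^*$.

For odd $p$, take $\xi_1=x_1$, $\xi_2=x_h$, $b_{11}=y_1$ and $b_{22}=y_{h+1}$ in \eqref{eq:pencil}, and let the other basis vectors span $I$. Then $f_1,f_2$ are dual to $y_h,y_2$.

For even $p$, let $I=\Span(x_s,y_s:s\ge3)$. Pass to the basis $\omega_2-\tau_3\omega_1$, $\omega_2-\tau_4\omega_1$ of $\Omega$. After rescaling $y_1,y_2$, it becomes
\[
 \phi_1+x_1\wedge y_1+x_2\wedge y_2,\qquad
 \phi_2+\sigma_1x_1\wedge y_1+\sigma_2x_2\wedge y_2,
\]
with $\sigma_1^2\ne\sigma_2^2$. Here $f_1,f_2$ are dual to $y_3,y_4$. The substitution $x_s=\xi_1-\sigma_s\xi_2$, for $s=1,2$, gives $b_{11}=y_1+y_2$, $b_{12}=0$ and $b_{22}=-\sigma_1^2y_1-\sigma_2^2y_2$.

In both cases $d-4\ge2\dim I$. So we can choose $E$ to contain a hyperbolic space $I\oplus I^*$ in which $b_{11}=f_2$ and $b_{22}=f_1$. The symmetry conditions are
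\[
 b_{11}\lrcorner\,\phi_2=b_{12}\lrcorner\,\phi_1,\qquad
 b_{22}\lrcorner\,\phi_1=b_{12}\lrcorner\,\phi_2,\qquad
 \langle b_{11},b_{22}\rangle=\langle b_{12},b_{12}\rangle,
\]
and all six terms vanish.
\end{proof}

For the converse, let $F$ be the space attached to a factor, or any coframe, with $\partial F\ne0$. Put $R=F\cap V^*$. The image of $F^\perp$ in $V$ is $R^\perp$, and it is isotropic for $\partial F$. Hence
\begin{equation}\label{eq:R}
 \dim R\ge\rho/2>p/3,\qquad\dim F\ge\dim R+\dim\partial F.
\end{equation}
In particular, the sum of three such spaces $F$ is never direct.

\begin{lemma}\label{lem:grgeneral}
Assume $p>2$, and let $X$ compactify $N$. Suppose that an active factor is a Grassmannian but not a projective space. Then it is the only active factor, and it is as in Theorem~\ref{thm:main}(iii).
\end{lemma}

\begin{proof}
We have $\rho>2c$, so $F=A\otimes B$ with $B$ trivial, by Proposition~\ref{prop:gr}(1). Each $A\otimes t$ is a coframe. Put $\Omega_t=\partial(A\otimes t)$ and $R_t=(A\otimes t)\cap V^*$. For general $t$ we have $\Omega_t\ne0$. By \eqref{eq:R}, $\dim B=2$ and no other factor is active.

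If $c\le2$, the forms $\partial(a\otimes t)$ make up an irreducible cone spanning $\Omega$, so they are dense in $\Omega$. One of them has rank $2h$, and \eqref{eq:R} gives $\dim A\ge h+1$.

Suppose $c\ge3$, and let $t,t',t''$ be general. We have $\dim R_t^\perp\ge\dim R_{t'}\ge\rho/2$ and $\Omega_t+\Omega_{t'}=\Omega$. By Lemma~\ref{lem:general}(2) and (3), $\dim\Omega_t=2$, $c\le4$ and $\dim R_t\ge h$. So $R_t\oplus R_{t'}$ has codimension at most one in $V^*$, and meets $R_{t''}$ in dimension at least $h-1$. This gives a subspace $A'\subset A$ of dimension $a=h-1$ with $A'\otimes B\subset V^*$.

Choose a projection $A\to A'$, and extend the induced map on $F$ to a projection $\pi:\fn^*\to A'\otimes B$. It induces a surjection
\[
 \Phi:\Lambda^2V^*\longrightarrow\Lambda^2A'\otimes\Sym^2B,
 \qquad\Phi(\Omega_t)\subset\Lambda^2A'\otimes tB.
\]
Let $\mathcal K\subset\Omega^*\otimes\mathcal O$ be the subbundle on $\PP(B)$ with general fibre $\Omega_t^\perp$. Each coordinate on $\Lambda^2A'$ turns $\Phi|_\Omega$ into an element of $\Omega^*\otimes\Sym^2B$ that is a section of $\mathcal K(2)$. The bundle $\mathcal K$ has rank $c-2$ and no sections, so $h^0(\mathcal K(2))\le2c-4$. Thus $\Phi|_\Omega$, viewed as a $3c\times\binom a2$ matrix, has rank at most $2c-4$.

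For fixed $\pi$, this is a condition on $\Omega$ of codimension
\[
 (c+4)\left(\tbinom a2-2c+4\right)\ge7\left(\tbinom a2-2\right).
\]
The surjections $V^*\to\C^a\otimes\C^2$, modulo $\operatorname{GL}_a$, depend on $2ap-a^2\le3a^2+6a$ parameters. Since $p\ge44$, we have $a\ge21$, and then $7(\binom a2-2)>3a^2+6a$. So $\Omega$ is not general.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Sufficiency is Proposition~\ref{prop:exist}. Conversely, let $X=\prod X_i$ compactify $N$. By \eqref{eq:sum} and \eqref{eq:R}, there are one or two active factors, and their spaces $\partial F_i$ span $\Omega$. The inactive factors are cominuscule by Proposition~\ref{prop:depth}.

Suppose that some factor has depth two. The supports of the forms in $\partial F$ span a copy of $\fg_{-1}^*$ inside $R$, so $\rho\le\dim\fg_{-1}\le\dim R\le p$. As $\rho>2p/3$, no other factor is active, and $\dim\fg_{-2}=1$ by Proposition~\ref{prop:depth}. Thus $c=1$, and the factor is an adjoint variety (\cite[Lemma~2.2]{DFL}) of dimension $p+1$. This is (v).

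From now on all factors are cominuscule. If $p=2$, then by \eqref{eq:R} and Proposition~\ref{prop:gap} an active factor is $\PP^d$ with $d\ge2$, a quadric, or $\Gr(2,m)$. All of these are listed. So let $p>2$. By Theorem~\ref{thm:simple} and Lemma~\ref{lem:grgeneral}, we may assume that each active factor is a projective space or a quadric.

Suppose that there are two active factors. Then $\dim R_i^\perp\ge\rho/2$ for both, so $c_i=\dim\partial F_i\le2$ by Lemma~\ref{lem:general}(2). If $X_i$ is a quadric, \eqref{eq:quadric} shows that $F_i^\perp\lrcorner\,\omega_1\subset\Span(\xi_2,\dots,\xi_{c_i})$. This gives $\dim R_i^\perp\le\delta+c_i-1<\rho/2$, a contradiction. So both factors are projective spaces. If $c=1$, each has dimension at least $h+1$, and we are in case (i). Otherwise $2\le c\le c_1+c_2\le4$. If $c_i=1$, then $c\le3$ and $\delta\le2$, so $\dim X_i\ge\nu_1$ by \eqref{eq:R}. If $c_i=2$, then $\dim X_i\ge\nu_2$ by Lemma~\ref{lem:general}(3). As $\nu_1\le\nu_2$, this is (iv).

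Finally, suppose that there is one active factor, so $\partial F=\Omega$. If it is a projective space, \eqref{eq:R} and Lemma~\ref{lem:general}(4) give (i). If it is $Q^d$, Proposition~\ref{prop:quadric} gives
\[
 \Omega\subset\Lambda^2I+\Xi\wedge C,\qquad\dim\Xi=c,\qquad\dim(\Xi\oplus I)\le d/2.
\]
Restrict these forms to $V\subset\fn$. The annihilators $K\subset M$ of $\Xi\oplus I$ and of $\Xi$ in $V$ satisfy $\Omega(K,M)=0$, $\dim M\ge p-c$ and $\dim K\ge p-d/2$. By Lemma~\ref{lem:general}(6), or by nondegeneracy when $c=1$, we have $\dim K\le2$ for $c=2$ and $\dim K\le1$ otherwise. This is (ii).
\end{proof}

\end{document}
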